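\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\popo}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\supp}{\operatorname{Supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Hilbert functions inside the border]
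{Fat Points in $\popo$ and their Hilbert functions inside the border}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert function, fat points, multigraded regularity,
Cayley--Bacharach property}
\subjclass[2020]{13D40, 14C20, 14N05}

\begin{abstract}
Guardo and Van Tuyl computed the Hilbert function of a fat point scheme
$Z\subseteq\popo$ outside a finite rectangle from two partitions $\alpha$ and
$\beta$ of $\deg Z$. We prove that their formula also holds on the part of the
rectangle beyond an explicit line, and that this line is sharp. A second form of
the result extends the regularity bound of Sidman and Van Tuyl to arbitrary
supports. We then bound every value of the Hilbert function from below in terms
of $\alpha$ and $\beta$. For every pair of partitions that occurs, and in every
degree, the bound is attained up to an error smaller than $4\alpha_1\beta_1$.
Finally, we show that on the line itself the validity of the formula is decided
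by a greatest common divisor.
\end{abstract}

\maketitle

\section*{Introduction}

A basic question about a fat point scheme is how soon its Hilbert function
stabilizes. For a scheme $Z\subseteq\popo$ the Hilbert function $H_Z$ is an
infinite matrix, and the question can be asked of each row and each column.

The study of these matrices goes back to Giuffrida, Maggioni and Ragusa
\cite{GMR}, and was continued for reduced points by Van Tuyl \cite{VT}. Guardo
and Van Tuyl \cite{GVT} attached to a fat point scheme $Z$ two partitions
$\alpha=(\alpha_1,\ldots,\alpha_m)$ and $\beta=(\beta_1,\ldots,\beta_{m'})$ of
$\deg Z$, which record how $Z$ meets the lines of the two rulings. This pair is
equivalent to what they call the \emph{border} of $H_Z$. Their main result
\cite[Theorem 3.2 and Corollary 3.4]{GVT} says that
\begin{equation}\tag{$*$}\label{formula}
H_Z(i,j)=\min\Big\{\sum_k\min\{\alpha_k,j+1\},\ \sum_l\min\{\beta_l,i+1\}\Big\}
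\end{equation}
whenever $i\ge m-1$ or $j\ge m'-1$.

We know of two kinds of results in the remaining rectangle that do not assume
$Z$ to be arithmetically Cohen--Macaulay, or the support to be general or very
small. Sidman and Van Tuyl \cite[Theorem 5.1]{SVT} treated supports in generic
position, which have at most one point on each line of the rulings. They proved
that $H_Z(i,j)=\deg Z$ if $i+j\ge m-1$ and no multiplicity exceeds
$\min\{i,j\}+1$. Maican \cite{M} determined $H_Z(i,j)$ for every
zero-dimensional scheme when $i+j\ge\deg Z-1$; see also Ballico and Bernardi
\cite{BB}.

In this paper we replace the rectangle by a triangle. Our first main result
(Theorem \ref{triangle}) is that \eqref{formula} holds for every
zero-dimensional scheme as soon as
\[
\frac{i+2-\beta_1}{m}+\frac{j+2-\alpha_1}{m'}>1 .
\]
When $\beta_1/m$ and $\alpha_1/m'$ are small, this covers about half of the
rectangle. For fat points we prove more (Theorem \ref{fat}). Under a condition
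on single lines, $\alpha_1$ and $\beta_1$ can be replaced by the largest numbers
of points \emph{of the support} on a line of each ruling. The bound of Sidman
and Van Tuyl is the case in which both numbers are $1$. In neither theorem can
the strict inequality be relaxed.

We then ask for the best possible statement for each individual border. Our
second main result (Theorem \ref{minimal}) gives an explicit function $\Phi$ of
$\alpha$ and $\beta$ such that, for all $(i,j)\in\N^2$,
\[
\Phi(i,j)\ \le\ \min_Z H_Z(i,j)\ <\ \Phi(i,j)+4\alpha_1\beta_1 ,
\]
where $Z$ runs over the fat point schemes with the given border. It locates the
last place at which a column of $H_Z$ can stabilize, with the same error
(Corollary \ref{index}). The error does not grow with the number of points. We
do not determine the exact place for every border. In fact, the exact answer
involves arithmetic: on the boundary line of the triangle, whether
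\eqref{formula} can fail is decided by a greatest common divisor (Theorem
\ref{critical}).

The idea of finding a curve through many of the points as the common factor of a
linear system comes from the work of Davis \cite{D} and of Ellia and Peskine
\cite{EP} in $\pr^2$. The numerical condition satisfied by our curves is the one
familiar from Reider's method \cite{Re,BS}, although we use no vector bundles
and work in any characteristic. An inequality shaped like the one above occurs
in the divisibility lemma of Polishchuk and Spielman \cite{PS}, where the shifts
are the degrees of a given curve.

The paper is divided into five sections. The first fixes notation and collects
known facts. In the second we show that the failure of \eqref{formula} is
explained by a large subscheme or by a curve of low degree. The third contains
the two triangle theorems, and the fourth the bound $\Phi$. In the last section
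we examine the boundary line.

\section{Preliminaries}

Let $\kk$ be an algebraically closed field, and let $R=\kk[x_0,x_1,y_0,y_1]$
with $\deg x_k=(1,0)$ and $\deg y_k=(0,1)$. A \emph{curve} of degree $(a,b)$ is
the divisor of a nonzero form in $R_{a,b}$, and we use one letter for both.
Curves of degree $(1,0)$ are called \emph{rows}, and curves of degree $(0,1)$
are called \emph{columns}. A curve of degree $(a,b)$ meets a row that it does
not contain in degree $b$, and such a column in degree $a$.

Our arguments pass to subschemes of fat point schemes, so we allow $Z$ to be any
zero-dimensional subscheme of $\popo$. Its saturated ideal is $I_Z$, and
$H_Z(i,j)=\dim_\kk(R/I_Z)_{i,j}$; this is $0$ if $i<0$ or $j<0$. We write
$Z=\sum m_PP$ for the fat point scheme with $I_Z=\bigcap I_P^{m_P}$.

Choose coordinates so that $Z$ lies in the chart $x_0y_0\ne0$, and view $\Oc_Z$
as a quotient of $\kk[x,y]$. Then $H_Z(i,j)$ is the dimension of the span
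$V_{i,j}\subseteq\Oc_Z$ of the monomials $x^sy^t$ with $s\le i$ and $t\le j$.
Set
\[
\delta_Z(i,j):=\deg Z-H_Z(i,j).
\]
For $i,j\ge-1$ this equals $\dim H^1(\Ic_Z(i,j))$. If $Y\subseteq Z$, then
$H_Y\le H_Z$ and $\delta_Y\le\delta_Z$.

\begin{definition}
The partition $\alpha_Z=(\alpha_1\ge\cdots\ge\alpha_m)$ consists of the nonzero
numbers among
\[
\dim_\kk\,(x-c)^h\Oc_Z/(x-c)^{h+1}\Oc_Z,\qquad c\in\kk,\ h\in\N .
\]
The partition $\beta_Z=(\beta_1\ge\cdots\ge\beta_{m'})$ is defined in the same
way using $y$. We call $(\alpha_Z,\beta_Z)$ the \emph{border} of $Z$.
\end{definition}

For fixed $c$ these numbers do not increase with $h$, and each of them can only
decrease on passing to a subscheme. For $Z=\sum m_PP$ they are the sums
$\sum\max\{m_P-h,0\}$ over the points of the row $x=c$, as in \cite{GVT}. The
integer $m$ is the degree of the minimal polynomial of $x$ in $\Oc_Z$.

\begin{convention}
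For a nonempty scheme $Z$ we write $N:=\deg Z$, $q:=\alpha_1$ and $p:=\beta_1$.
Thus $q$ is the largest degree in which $Z$ meets a row, and $p$ is the largest
degree in which it meets a column. We also put $\alpha_k=0$ for $k>m$,
$\beta_l=0$ for $l>m'$, and
\[
A(t):=\sum_k\min\{\alpha_k,t\},\qquad B(t):=\sum_l\min\{\beta_l,t\}.
\]
\end{convention}

Let $G$ be a curve of degree $(a,b)$, and let $\Res_GZ\subseteq Z$ be defined by
$I_Z:G$. Multiplication by $G$ gives an exact sequence
$0\to\Oc_{\Res_GZ}\to\Oc_Z\to\Oc_{Z\cap G}\to0$. The space $V_{i,j}$ of $Z$ maps
onto that of $Z\cap G$, and the kernel contains the space $V_{i-a,j-b}$ of
$\Res_GZ$. Therefore
\begin{equation}\label{residual}
H_{\Res_GZ}(i-a,j-b)\ \le\ H_Z(i,j)-H_{Z\cap G}(i,j)\ \le\ \deg\Res_GZ .
\end{equation}
Since the multiples of $G$ vanish on $Z\cap G$, we also have, for $i\ge0$ and
$j\ge b-1$,
\begin{equation}\label{oncurve}
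H_{Z\cap G}(i,j)\le(i+1)(j+1)-(i+1-a)(j+1-b).
\end{equation}

The next result contains the theorem of \cite{GVT} quoted above (see
\cite[Corollary 2.4]{M} for arbitrary schemes). We include a short proof.

\begin{proposition}\label{box}
For all $(i,j)\in\N^2$,
\[
\sum_{k\le i+1}\min\{\alpha_k,j+1\}\le H_Z(i,j)\le A(j+1),\quad
\sum_{l\le j+1}\min\{\beta_l,i+1\}\le H_Z(i,j)\le B(i+1).
\]
In particular, \eqref{formula} holds if $i\ge m-1$ or $j\ge m'-1$.
\end{proposition}

\begin{proof}
By symmetry we need only the first pair of inequalities. Let $L$ be a row with
$\deg(Z\cap L)=\alpha_1$. Then $H_{Z\cap L}(i,j)=\min\{\alpha_1,j+1\}$, and the
first partition of $\Res_LZ$ is $(\alpha_2,\ldots,\alpha_m)$. The lower bound
follows from \eqref{residual} by induction on $i$.

Let $M\supseteq V_{i,j}$ be the $\kk[x]$-submodule of $\Oc_Z$ generated by
$1,y,\ldots,y^j$. Its dimension is the sum over $c$ and $h$ of the dimensions of
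$(0:_M(x-c)^{h+1})/(0:_M(x-c)^h)$. Each summand equals
$\dim(x-c)^hM/(x-c)^{h+1}M$, so it is at most $j+1$. It is also at most the
corresponding number for $\Oc_Z$. Hence $\dim M\le A(j+1)$.
\end{proof}

\begin{lemma}\label{elementary}
Let $Y\subseteq Z$.
\begin{enumerate}
\item[$(i)$] If $Y$ lies on a curve of degree $(a,b)$ containing no row, then
$\deg Y\le A(b)\le m\min\{b,q\}$. If the curve contains no column, then
$\deg Y\le B(a)\le m'\min\{a,p\}$.
\item[$(ii)$] If $Y$ meets each column in degree at most $i+1$ and
$\delta_Y(i,j)>0$, then $H_Y(i,j)\ge H_Y(i,t)+j-t$ for $0\le t\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case of $(i)$, each part of $\alpha_Y$ is at most $b$ and at most
the corresponding part of $\alpha_Z$. The second case is symmetric. For $(ii)$,
suppose that $V_{i,t}=V_{i,t+1}$ in $\Oc_Y$ for some $t<j$. This space is then
stable under multiplication by $y$, so $H_Y(i,j)=H_Y(i,j')$ for $j'\gg0$. By
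Proposition \ref{box} the latter is $\deg Y$, a contradiction.
\end{proof}

\begin{lemma}\label{koszul}
Let $\Gamma$ be the scheme defined by coprime forms of degrees $(a_1,b_1)$ and
$(a_2,b_2)$.
\begin{enumerate}
\item[$(i)$] If $a_1,a_2,b_1,b_2\ge1$, then
$\delta_\Gamma(a_1+a_2-2,b_1+b_2-2)>0$.
\item[$(ii)$] If $a_1=a_2=c$, then $\delta_\Gamma(c-1,j)=0$ for
$j\ge b_1+b_2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twist the Koszul resolution
\[
0\to\Oc(-a_1-a_2,-b_1-b_2)\to\Oc(-a_1,-b_1)\oplus\Oc(-a_2,-b_2)
\to\Ic_\Gamma\to0
\]
by the degree in question. In $(i)$ the left term has $H^2\ne0$ and the middle
term has $H^2=0$. In $(ii)$ the left term has $H^2=0$ and the middle term has no
cohomology.
\end{proof}

\section{Critical Subschemes and Curves of Low Degree}

In this section we describe the smallest subschemes responsible for an
inequality $H_Z(i,j)<\deg Z$. All the later results rest on this description.

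\begin{convention}
Given $(i,j)\in\N^2$, we write $u:=i+2$, $v:=j+2$ and
\[
f(a,b):=(u-a)b+(v-b)a=\tfrac12uv-\tfrac12(u-2a)(v-2b).
\]
The function $f$ is nondecreasing in each variable on $[0,u/2]\times[0,v/2]$.
\end{convention}

\begin{definition}
A scheme $Y$ is \emph{critical} in degree $(i,j)$ if $\delta_Y(i,j)>0$ and
$\delta_{Y'}(i,j)<\delta_Y(i,j)$ for every proper subscheme $Y'$ of $Y$.
\end{definition}

If $\delta_Z(i,j)>0$, then a subscheme of least degree with
$\delta_Y(i,j)=\delta_Z(i,j)$ is critical. So is a subscheme of least degree
with $\delta_Y(i,j)>0$. If $Y$ is critical and $G$ is a form of degree $(a,b)$,
then \eqref{residual} shows that
\begin{equation}\label{cb}
G\notin I_Y\quad\Longrightarrow\quad\delta_{\Res_GY}(i-a,j-b)>0 .
\end{equation}

\begin{theorem}\label{structure}
Let $Y$ be critical in degree $(i,j)$. Suppose that $Y$ meets each row in degree
at most $j+1$ and each column in degree at most $i+1$. Then one of the following
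holds.
\begin{enumerate}
\item[$(i)$] $\deg Y\ge H_Y(i,j)+1\ge uv/2$.
\item[$(ii)$] $Y$ lies on a curve $G$ of degree $(a,b)$ with $1\le a<u/2$ and
$1\le b<v/2$, and
\[
\deg Y\ge H_Y(i,j)+1\ge f(a,b).
\]
Each row contained in $G$ meets $Y$ in degree at least $v-b$, and each column
contained in $G$ meets $Y$ in degree at least $u-a$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\deg Y\ge H_Y(i,j)+1$ by definition. Let $b$ be the least integer with
$(I_Y)_{i+1,b}\ne0$.

Suppose first that $2b\ge v$, and set $c=\lceil v/2\rceil$. Then $c-1\le j$ and
$H_Y(i,c-1)=(u-1)c$. Lemma \ref{elementary}$(ii)$ gives
$H_Y(i,j)+1\ge(u-2)c+v\ge uv/2$, which is $(i)$.

Now suppose that $2b<v$, and set $t=j+1-b\ge b$. Let $G$ be the greatest common
divisor of the forms in $(I_Y)_{i+1,t}$, and let $(a,b')$ be its degree. Then
$a\le i+1$.

\medskip\noindent{\it Claim.} $G\in I_Y$ and $b'=b$.

\noindent{\it Proof of the Claim.}
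Take $0\ne F_1\in(I_Y)_{i+1,b}$. Since $G$ divides $y_0^{t-b}F_1$ and
$y_1^{t-b}F_1$, it divides $F_1$, and so $b'\le b$. For each irreducible factor
of $F_1/G$, the forms $F\in(I_Y)_{i+1,t}$ such that it divides $F/G$ make up a
proper subspace. Hence there is $F_2\in(I_Y)_{i+1,t}$ with $F_1/G$ and $F_2/G$
coprime. These two forms have degrees $(i+1-a,b-b')$ and $(i+1-a,t-b')$, and
they vanish on $\Res_GY$. Moreover,
\[
(b-b')+(t-b')-1=j-2b'\le j-b'.
\]
By Lemma \ref{koszul}$(ii)$ we get $\delta_{\Res_GY}(i-a,j-b')=0$. So
$G\in I_Y$ by \eqref{cb}, and then $b'=b$ by the choice of $b$.
\hfill$\diamond$\medskip

Thus $(I_Y)_{i+1,t}$ consists exactly of the multiples of $G$. It follows that
the same is true of $(I_Y)_{i,t}$, and that no proper factor of $G$ lies in
$I_Y$.

Suppose that $G=LG'$ with $L$ a row. Then $\Res_{G'}Y\subseteq Y\cap L$, and
$\delta_{\Res_{G'}Y}(i-a+1,j-b)>0$ by \eqref{cb}. As $i-a+1\ge0$ and the scheme
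lies on a row, its degree is at least $j-b+2=v-b$. In the same way, a column
contained in $G$ meets $Y$ in degree at least $u-a$. If $b=0$, then $G$ is a
union of rows, each meeting $Y$ in degree at least $j+2$, against our
hypothesis. So $b\ge1$, and likewise $a\ge1$.

In particular $t\le j$, and
\[
H_Y(i,t)=(i+1)(t+1)-(i+1-a)(t+1-b)=(u-1)b+a(v-2b).
\]
Since $j-t=b-1$, Lemma \ref{elementary}$(ii)$ gives
$H_Y(i,j)+1\ge ub+a(v-2b)=f(a,b)$. If $2a<u$, this is $(ii)$. If $2a\ge u$, then
$f(a,b)\ge uv/2$ and $(i)$ holds.
\end{proof}

\begin{remark}
In both cases $\deg Y\ge f(1,1)=i+j+2$. This consequence is Maican's vanishing
theorem \cite[Theorem 4.4]{M}.
\end{remark}

\section{The Eventual Behaviour Inside the Border}

We can now enlarge the range in which \eqref{formula} is valid. The first
statement uses only the border and needs no hypothesis on $Z$.

\begin{theorem}\label{triangle}
Let $Z\subseteq\popo$ be a nonempty zero-dimensional scheme, for instance a fat
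point scheme, and let $(i,j)\in\N^2$. If
\begin{equation}\label{line}
\frac{i+2-\beta_1}{m}+\frac{j+2-\alpha_1}{m'}>1,
\end{equation}
then $H_Z(i,j)=\min\{A(j+1),B(i+1)\}$. If in addition $i<m-1$ and $j<m'-1$, this
value is $\deg Z$.
\end{theorem}

\begin{proof}
By Proposition \ref{box} we may assume that $d:=m-u$ and $d':=m'-v$ are
nonnegative. Put $U=u-p$ and $V=v-q$. Then $U<m$ and $V<m'$, so \eqref{line}
forces $U,V>0$. That is, $p\le i+1$ and $q\le j+1$, and so
$A(j+1)=B(i+1)=N$. Note that \eqref{line} is equivalent to
\begin{equation}\label{product}
UV>(d+p)(d'+q).
\end{equation}
Suppose that $H_Z(i,j)<N$, and apply Theorem \ref{structure} to a critical
subscheme $Y\subseteq Z$.

In case $(i)$, both $mq$ and $m'p$ are at least $\deg Y\ge uv/2$. Hence
$dq+d'p+pq\ge uv-uq-vp+pq=UV$, which contradicts \eqref{product}.

In case $(ii)$, put $a'=\min\{a,p\}$ and $b'=\min\{b,q\}$. If $G$ contains no
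row and no column, then $\deg Y\le\min\{mb',m'a'\}$ by Lemma
\ref{elementary}$(i)$, and so
\begin{equation}\label{chain}
\frac Um+\frac V{m'}\le\frac{u-a'}{m}+\frac{v-b'}{m'}
\le\frac{f(a',b')}{\deg Y}\le\frac{f(a,b)}{\deg Y}\le1 .
\end{equation}
This contradicts \eqref{line}.

By symmetry it remains to treat the case in which $G$ contains a column. Then
$p\ge u-a>u/2$, so $U\le a$ and $U<p$. By \eqref{product} we must have $V>q$,
that is, $v>2q$. Then $v-b>q$, so $G$ contains no row. Therefore
$mb'\ge\deg Y\ge f(a,b')=ub'+a(v-2b')$, which gives
$dq\ge db'\ge U(v-2q)$. But now $UV=U(v-2q)+Uq\le dq+pq$, again contradicting
\eqref{product}.
\end{proof}

The shifts $\alpha_1$ and $\beta_1$ in \eqref{line} grow with the
multiplicities. To remove this dependence we use the fact that a Gorenstein
subscheme fills only about half of a fat point.

\begin{lemma}\label{local}
Let $(\Oc_P,\mm)$ be the local ring of a point of $\popo$, and let $\ia$ be an
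ideal with $\mm^\mu\subseteq\ia\subseteq\mm$ and $\Oc_P/\ia$ Gorenstein. Let $e$
be the largest integer with $\ia\subseteq\mm^e$, and put $w=\mu+1$. Then, for
any $x\in\mm\setminus\mm^2$,
\[
e\le\dim_\kk\Oc_P/(\ia,x)\le w-e
\qquad\text{and}\qquad
\dim_\kk\Oc_P/\ia\le e(w-e).
\]
\end{lemma}

\begin{proof}
Write $S=\Oc_P/\ia$ and $\mm=(x,y)$. For each ideal $\mathfrak b$ of $S$, the
module $(0:\mathfrak b)$ is the $\kk$-dual of $S/\mathfrak b$. We have
$S/xS\cong\kk[y]/(y^c)$ with $c\ge e$. So $y^{c-1}$ does not annihilate $(0:x)$,
and there is $z\in\Oc_P$ with $xz\in\ia$ and $y^{c-1}z\notin\ia$. The first
condition gives $z\in\mm^{e-1}$. The second then gives $c+e-2\le\mu-1$, that is,
$c\le w-e$. In particular $\mu-e\ge e-1$.

Next, $\mm^{\mu-e}S\subseteq(0:\mm^eS)$ has dimension at most
$\dim S/\mm^eS=\binom{e+1}2$. Because $\ia$ contains an element of order $e$,
the ring $S/\mm^{\mu-e}S$ has dimension at most $e(\mu-e)-\binom e2$. The sum of
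the two bounds is $e(w-e)$.
\end{proof}

\begin{theorem}\label{fat}
Let $Z=\sum m_PP$ be a fat point scheme. Let $\tau$ be the largest number of
points of $\supp(Z)$ on a row, and $\sigma$ the largest number on a column.
Suppose that
\begin{equation}\label{side}
\sum_{P\in L}(m_P+1)\le j+2,\qquad\sum_{P\in L'}(m_P+1)\le i+2
\end{equation}
for each row $L$ and each column $L'$, the sums being over points of $\supp(Z)$.
If
\begin{equation}\label{fatline}
\frac{i+2-\sigma}{m}+\frac{j+2-\tau}{m'}>1,
\end{equation}
then $H_Z(i,j)=\deg Z$.
\end{theorem}

\begin{proof}
Suppose not, and let $Y\subseteq Z$ have least degree subject to
$\delta_Y(i,j)>0$. Choose a nonzero linear functional $\xi$ on $\Oc_Y$ that
vanishes on $V_{i,j}$. By the minimality of $Y$, the kernel of $\xi$ contains no
nonzero ideal. Hence $(g,g')\mapsto\xi(gg')$ is a perfect pairing, and $\Oc_Y$
is Gorenstein.

In the rest of the proof $P$ runs over $\supp(Y)$. Put $w_P=m_P+1$, let $\ell_P$
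be the length of $Y$ at $P$, and let $e_P\ge1$ be the order of the ideal of $Y$
at $P$. Lemma \ref{local} gives $2e_P\le w_P$ and $\ell_P\le e_P(w_P-e_P)$.

\medskip\noindent{\it Claim 1.} There are real numbers $1\le a\le u/2$ and
$1\le b\le v/2$ with $\deg Y\ge f(a,b)$ such that the $e_P$ sum to at most $b$
along each row, and to at most $a$ along each column.

\noindent{\it Proof of Claim 1.}
By \eqref{side}, Theorem \ref{structure} applies to $Y$. In case $(i)$ take
$(a,b)=(u/2,v/2)$ and use $2e_P\le w_P$. In case $(ii)$ take the degree of $G$,
and let $L$ be a row. The multiplicity of $G$ at $P$ is at least $e_P$, so
$\sum_{P\in L}e_P\le b$ if $G$ does not contain $L$. If $G$ contains $L$, then
Lemma \ref{local} and \eqref{side} give
\[
v-b\le\deg(Y\cap L)\le\sum_{P\in L}(w_P-e_P)\le v-\sum_{P\in L}e_P ,
\]
with the same conclusion. Columns are symmetric.\hfill$\diamond$\medskip

For real $w\ge2$ define
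\begin{align*}
\tau_w&=\min\{\tau,b,v/w\},& b_w&=\min\{b,w\tau_w/2\},&
\kappa(w)&=\frac{b_w(w-b_w/\tau_w)}{w-1},\\
\sigma_w&=\min\{\sigma,a,u/w\},& a_w&=\min\{a,w\sigma_w/2\},&
\kappa'(w)&=\frac{a_w(w-a_w/\sigma_w)}{w-1}.
\end{align*}

\medskip\noindent{\it Claim 2.} $\sum_P\ell_P/\kappa(w_P)\le m$ and
$\sum_P\ell_P/\kappa'(w_P)\le m'$.

\noindent{\it Proof of Claim 2.}
We prove the first inequality. Let
\[
\gamma(w)=\max_{0\le t\le b}\Big(t-\frac{t^2}{w\tau_w}\Big).
\]
The maximum is attained at $t=b_w$, so $w\gamma(w)=(w-1)\kappa(w)$. The function
$\gamma(w)/w=\max_{0\le t\le b/w}(t-t^2/\tau_w)$ is nonincreasing, because
$b/w$ and $\tau_w$ are. Hence $\kappa(w)/w=\gamma(w)/(w-1)$ is nonincreasing.

Let $L$ be a row meeting $Y$, and put $\omega=\max_{P\in L}w_P$ and
$t=\sum_{P\in L}e_P\le b$. The row contains at most $\min\{\tau,b\}$ points of
$\supp(Y)$. With \eqref{side} this gives $\sum_{P\in L}w_P\le\omega\tau_\omega$.
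By the Cauchy--Schwarz inequality,
\[
\sum_{P\in L}\frac{\ell_P}{w_P}\le\sum_{P\in L}\Big(e_P-\frac{e_P^2}{w_P}\Big)
\le t-\frac{t^2}{\omega\tau_\omega}\le\gamma(\omega).
\]
Therefore
\[
\sum_{P\in L}\frac{\ell_P}{\kappa(w_P)}
\le\frac{\omega}{\kappa(\omega)}\sum_{P\in L}\frac{\ell_P}{w_P}\le\omega-1 .
\]
Now sum over the rows, and recall that $m$ is the sum over all rows of the
largest multiplicity of $Z$ on that row.\hfill$\diamond$

\medskip\noindent{\it Claim 3.}
$(u-\sigma)\kappa(w)+(v-\tau)\kappa'(w)\le\deg Y$ for all $w\ge2$.

\noindent{\it Proof of Claim 3.}
Since $b_w\ge\tau_w$, we have $\kappa(w)\le b_w$. Also
$u-\sigma\le(u-w\sigma_w)+(w-1)\sigma_w$, and $u-w\sigma_w\ge0$. Thus
\[
(u-\sigma)\kappa(w)\le(u-w\sigma_w)b_w+\sigma_wb_w\Big(w-\frac{b_w}{\tau_w}\Big)
=ub_w-\frac{\sigma_w}{\tau_w}b_w^2 .
\]
Symmetrically, $(v-\tau)\kappa'(w)\le va_w-(\tau_w/\sigma_w)a_w^2$. By the
inequality of arithmetic and geometric means, the sum of the two bounds is at
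most $ub_w+va_w-2a_wb_w=f(a_w,b_w)\le f(a,b)\le\deg Y$.\hfill$\diamond$\medskip

Write $n=\deg Y=\sum\ell_P$. Claim 2 and the Cauchy--Schwarz inequality give
$n^2\le m\sum\ell_P\kappa(w_P)$ and $n^2\le m'\sum\ell_P\kappa'(w_P)$. The
numbers $u-\sigma$ and $v-\tau$ are positive by \eqref{side}. So Claim 3 yields
\[
\frac{u-\sigma}{m}+\frac{v-\tau}{m'}
\le\frac1{n^2}\sum_P\ell_P\big((u-\sigma)\kappa(w_P)+(v-\tau)\kappa'(w_P)\big)
\le1,
\]
which contradicts \eqref{fatline}.
\end{proof}

\begin{remark}
If $\sigma=\tau=1$, then $m=m'=\sum m_P$. The hypotheses become
$i,j\ge\max m_P-1$ and $i+j\ge m-1$, and we recover \cite[Theorem 5.1]{SVT}.
\end{remark}

\begin{example}\label{sharp}
Equality cannot be allowed in \eqref{fatline}, whatever $\sigma$ and $\tau$ may
be. Let $\varphi(x)$ and $\psi(y)$ be polynomials of degrees $\sigma$ and $\tau$
with nonzero derivatives. Choose distinct $\lambda_1,\ldots,\lambda_n$ such that
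all the $\varphi-\lambda_k$ and $\psi-\lambda_k$ have distinct roots. Let $Z$
consist of the points with $\varphi(x)=\psi(y)=\lambda_k$, taken with
multiplicity $\mu_k$, for $k=1,\ldots,n$. Suppose that $\sum\mu_k=s+t$ with
$s,t\ge\max\mu_k$. Then $m=\sigma(s+t)$ and $m'=\tau(s+t)$. For
\[
i+2=\sigma(s+1),\qquad j+2=\tau(t+1),
\]
condition \eqref{side} holds and the left side of \eqref{fatline} equals $1$.

Write $\prod(T-\lambda_k)^{\mu_k}=D_1(T)D_2(T)$ with $\deg D_1=s$ and
$\deg D_2=t$. The curves $\varphi(x)=\psi(y)$ and
$D_1(\varphi(x))D_2(\psi(y))=0$ have degrees $(\sigma,\tau)$ and
$(\sigma s,\tau t)$. They meet only in the affine chart, in the scheme defined
by $\varphi-\psi$ and $\prod(\varphi-\lambda_k)^{\mu_k}$. This is a subscheme of
$Z$, so $H_Z(i,j)<\deg Z$ by Lemma \ref{koszul}$(i)$. Taking all $\mu_k=1$ shows
that equality cannot be allowed in \eqref{line} either.
\end{example}

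\begin{example}
The bounds in \eqref{side} cannot be raised to $j+3$ and $i+3$. Let $Z$ consist
of triple points at the six off-diagonal points of a $3\times3$ grid, and take
$(i,j)=(5,5)$. Here $\sigma=\tau=2$ and $m=m'=9$, so \eqref{fatline} holds,
while the sums in \eqref{side} equal $8$. The six lines of the grid, together
with a curve of degree $(2,2)$ through the support, form a curve of degree
$(5,5)$ containing $Z$. Hence $H_Z(5,5)\le35<\deg Z$.
\end{example}

\section{The Smallest Hilbert Function with a Given Border}

Theorem \ref{triangle} uses only the lengths and the largest parts of the two
partitions. In this section we use the whole border, and obtain a bound that is
close to optimal for every border and in every degree.

\begin{definition}
Let $(\alpha,\beta)$ be the border of a nonempty zero-dimensional scheme. Put
$W(a,b):=\min\{A(b),B(a)\}$. For $u\ge2p$ and $v\ge2q$ define
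\[
\Phi(i,j):=\min\Big\{N,\ \min_{1\le a\le p,\ 1\le b\le q}
\big(N-W(a,b)+f(a,b)-1\big)\Big\},
\]
where $a$ and $b$ are integers. In the remaining degrees define
\[
\Phi(i,j):=
\begin{cases}
\sum_{k\le i+1}\min\{\alpha_k,j+1\}&\text{if $v<2q$,}\\
\sum_{l\le j+1}\min\{\beta_l,i+1\}&\text{if $v\ge2q$ and $u<2p$.}
\end{cases}
\]
\end{definition}

By Lemma \ref{elementary}$(i)$, a curve of degree $(a,b)$ without rows or
columns meets $Z$ in degree at most $W(a,b)$. We first show that this is nearly
achieved. We need the Gale--Ryser theorem \cite[Chapter 6]{Ry}: two partitions
$\alpha,\beta$ of $N$ are the row and column sums of a $(0,1)$-matrix if and
only if $\beta_1+\cdots+\beta_t\le A(t)$ for all $t$. Every border satisfies
this condition, by Proposition \ref{box} with $j=t-1$ and $i\gg0$.

\begin{lemma}\label{construction}
Let $(\alpha,\beta)$ be a border, and let $1\le a\le p$ and $1\le b\le q$. There
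is a set $\X$ of distinct points with border $(\alpha,\beta)$ that has at least
$W(a,b)-2pq$ points on a curve of degree $(a,b)$ containing no row or column.
\end{lemma}

\begin{proof}
We work with the cells of an $m\times m'$ array. Put
$\bar\alpha_k=\min\{\alpha_k,b\}$ and $\bar\beta_l=\min\{\beta_l,a\}$.

\medskip\noindent{\it Step 1.}
We form blocks one after another. Let $s$ be the value of $\bar\alpha$ at the
first unused row, and $t$ the value of $\bar\beta$ at the first unused column.
The next block is the product of the first $t$ unused rows and the first $s$
unused columns. We stop when there are not enough rows or not enough columns to
continue. Each block has at most $a$ rows and at most $b$ columns.

In each block, delete $s-\bar\alpha_k$ cells from each row $k$. Then delete at
most $t-\bar\beta_l$ cells from each column $l$, so that at most $\bar\beta_l$
are left in it. Let $E$ be the set of cells that remain in all the blocks. A
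block retains at least $\sum_k\bar\alpha_k-\sum_l(t-\bar\beta_l)$ cells, where
the sums are over its rows and columns. The second sum is at most $b(t-t')$,
where $t'$ is the value of $\bar\beta$ at the last column of the block. Since
$\bar\beta$ is nonincreasing, these losses add up to at most $ab$.

If we stopped for lack of rows, then fewer than $a$ rows are unused, and so
$|E|\ge A(b)-2ab$. If we stopped for lack of columns, the symmetric count gives
$|E|\ge B(a)-2ab$. In either case $|E|\ge W(a,b)-2pq$.

\medskip\noindent{\it Step 2.}
Among the sets $T$ of cells with row sums $\alpha$ and column sums $\beta$,
choose one with $|T\cap E|$ as large as possible. We claim that $E\subseteq T$
or $|T\setminus E|\le2pq$. Either alternative gives $|T\cap E|\ge W(a,b)-2pq$.

Suppose that $(k,l)\in E\setminus T$ and $|T\setminus E|>2pq$. Comparing row and
column sums, we find cells $(k,l')$ and $(k',l)$ in $T\setminus E$. If
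$(k',l')\notin T$, replace these two cells by $(k,l)$ and $(k',l')$. Assume
instead that $(k',l')\in T$. At most $pq$ cells $(k'',l'')$ of $T$ have
$(k',l'')\in T$, and at most $pq$ have $(k'',l')\in T$. So some
$(k'',l'')\in T\setminus E$ has neither property. Replace
$(k,l'),(k',l),(k'',l'')$ by $(k,l),(k',l''),(k'',l')$. Both exchanges preserve
the row and column sums and increase $|T\cap E|$, a contradiction.

\medskip\noindent{\it Step 3.}
Take $\varphi(x)$ and $\psi(y)$ of degrees $a$ and $b$ with nonzero derivatives.
To the blocks assign distinct scalars $\lambda$ such that $\varphi-\lambda$ and
$\psi-\lambda$ have distinct roots. Label the rows of a block by distinct roots
of $\varphi-\lambda$, and its columns by distinct roots of $\psi-\lambda$. Give
the unused rows and columns new distinct labels. Then $T$ becomes a set of
points $\X$ with border $(\alpha,\beta)$, and $T\cap E$ lies on the curve
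$\varphi(x)=\psi(y)$.
\end{proof}

\begin{theorem}\label{minimal}
Let $(\alpha,\beta)$ be a border and let $(i,j)\in\N^2$.
\begin{enumerate}
\item[$(i)$] Every zero-dimensional scheme $Z$ with this border satisfies
$H_Z(i,j)\ge\Phi(i,j)$.
\item[$(ii)$] Some set $\X$ of distinct points with this border satisfies
$H_\X(i,j)<\Phi(i,j)+4pq$. If $u\ge2p$ and $v\ge2q$, then $4pq$ can be replaced
by $3pq$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ By Proposition \ref{box} we may assume that $u\ge2p$, $v\ge2q$ and
$\delta_Z(i,j)>0$. Apply Theorem \ref{structure} to a critical subscheme
$Y\subseteq Z$ with $\delta_Y(i,j)=\delta_Z(i,j)$. In case $(i)$ of that
theorem,
\[
\delta_Z(i,j)\le N-uv/2+1\le W(p,q)-f(p,q)+1 .
\]
In case $(ii)$ we have $v-b>q$ and $u-a>p$, so $G$ contains no row or column.
Put $a'=\min\{a,p\}$ and $b'=\min\{b,q\}$. Lemma \ref{elementary}$(i)$ gives
$\deg Y\le W(a,b)=W(a',b')$, and hence
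\[
\delta_Z(i,j)\le\deg Y-f(a,b)+1\le W(a',b')-f(a',b')+1 .
\]
In both cases $H_Z(i,j)\ge\Phi(i,j)$.

$(ii)$ Suppose first that $u\ge2p$ and $v\ge2q$. If $\Phi(i,j)=N$, any $\X$ with
the given border will do. Otherwise choose $(a,b)$ attaining the minimum in
$\Phi$, and take $\X$ and its curve from Lemma \ref{construction}. The right
side of \eqref{oncurve} equals $f(a,b)-1+(a-1)(b-1)$. So \eqref{residual} gives
\[
H_\X(i,j)\le f(a,b)-1+(a-1)(b-1)+N-W(a,b)+2pq<\Phi(i,j)+3pq .
\]

Next suppose that $v<2q$, and put $b=\alpha_{i+2}$. If $b=0$, then
$\Phi(i,j)=A(j+1)$. If $b\ge j+1$, then $\Phi(i,j)=(i+1)(j+1)$. In both cases
any $\X$ with the given border will do. So let $1\le b\le j$, and let $r\le i+1$
be the number of $k$ with $\alpha_k\ge j+1$. Apply Lemma \ref{construction} with
$a=p$, noting that $W(p,b)=A(b)$. The resulting curve contains at most
$\min\{\alpha_k,b\}$ points from the $k$-th row of $\X$, and at least
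$A(b)-2pq$ points in all. Its union with the first $r$ rows has degree
$(p+r,b)$, and misses at most $\sum_{r<k\le i+1}(\alpha_k-b)+2pq$ points of
$\X$. By \eqref{residual} and \eqref{oncurve},
\begin{align*}
H_\X(i,j)&\le r(j+1)+(i+1-r)b+p(j+1-b)+\sum_{r<k\le i+1}(\alpha_k-b)+2pq\\
&=\Phi(i,j)+p(j+1-b)+2pq<\Phi(i,j)+4pq .
\end{align*}
The case $u<2p$ is symmetric.
\end{proof}

For a fixed border and $j\in\N$, let $\rho_j$ be the least $i\in\N$ such that
$H_Z(i,j)$ has reached its eventual value $A(j+1)$ for every fat point scheme
$Z$ with that border. In this notation \cite[Theorem 3.2]{GVT} says that
$\rho_j\le m-1$.

\begin{corollary}\label{index}
Put $r_j=m-1$ if $j<2q-2$, and otherwise put
\[
r_j=\max\Big\{2p-2,\ \max_{1\le a\le p,\ 1\le b\le q}
\Big\lfloor\frac{W(a,b)-a(j+2-2b)}{b}\Big\rfloor-1\Big\}.
\]
Then $r_j-4pq<\rho_j\le r_j$.
\end{corollary}

\begin{proof}
We have $\Phi(r_j,j)=A(j+1)$, so $\rho_j\le r_j$ by Theorem \ref{minimal}$(i)$.

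Let $j<2q-2$ and $i=r_j-4pq$. If $i<0$ there is nothing to prove. Otherwise
$\Phi(i,j)\le A(j+1)-4pq$, and Theorem \ref{minimal}$(ii)$ gives $\rho_j>i$.

Let $j\ge2q-2$ and $i=r_j-3pq$, so that $A(j+1)=N$. Suppose that $i\ge2p-2$.
Then $r_j$ is given by some pair $(a,b)$, and in degree $(i,j)$ we have
$f(a,b)\le W(a,b)-(3pq-1)$. Thus $\Phi(i,j)\le N-3pq$, and $\rho_j>i$ by Theorem
\ref{minimal}$(ii)$. If $i<2p-2$, then $r_j-4pq<p-1$. But $\rho_j\ge p-1$,
because $B(t)<N$ for $t<p$.
\end{proof}

\begin{example}
If $p=1$ and $j\ge2q-2$, then $\Phi(i,j)$ is the exact minimum. Indeed, we can
place $\min\{\alpha_k,b\}$ points of each row on a curve $x=\psi(y)$ of degree
$(1,b)$, and the term $(a-1)(b-1)$ in the proof above vanishes. For instance,
let $\alpha$ have $s$ parts equal to $2$ and $2s$ parts equal to $1$, and let
$\beta$ have $4s$ parts equal to $1$. For $j\ge2$ the smallest possible value of
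$H_Z(i,j)$ is
\[
\min\{4s,\ s+i+j+1,\ 2i+j+1\}.
\]
In particular $\rho_{2s}=s$, whereas $m-1=3s-1$.
\end{example}

\section{Special Configurations on the Boundary Line}

We finish with the degrees in which the left side of \eqref{line} equals $1$.
For $u>2p$ and $v>2q$ we can decide exactly when \eqref{formula} can fail there.

\begin{theorem}\label{critical}
Let $p,q,m,m'$ be positive integers, and let $(i,j)$ satisfy $u>2p$, $v>2q$ and
\[
\frac{u-p}{m}+\frac{v-q}{m'}=1 .
\]
\begin{enumerate}
\item[$(i)$] If a scheme $Z$ with invariants $p,q,m,m'$ has $H_Z(i,j)<\deg Z$,
then $\alpha_Z=(q,\ldots,q)$, $\beta_Z=(p,\ldots,p)$ and $\gcd(m,u-p)\ge p$.
\item[$(ii)$] Conversely, suppose that $\operatorname{char}\kk=0$, that
$mq=m'p$, and that $\gcd(m,u-p)\ge p$. Then some set $\X$ of distinct points
with this border has $H_\X(i,j)<\deg\X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $U=u-p$, $V=v-q$ and $g=\gcd(m,U)$. The vectors $(m,m')$ and $(m-U,V)$ are
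proportional. So the group that they generate is cyclic, with a generator
$(g,g')$, where $g'>0$.

$(i)$ Apply Theorem \ref{structure} to a critical subscheme $Y\subseteq Z$.
Since $\deg Y\le\min\{mq,m'p\}$, we have $1=U/m+V/m'\le f(p,q)/\deg Y$. As
$f(p,q)<uv/2$, we are in case $(ii)$. The curve $G$ contains no row or column,
because $v-b>q$ and $u-a>p$. So \eqref{chain} applies, and all of its
inequalities are equalities. The first gives $(a',b')=(p,q)$, the second gives
$\deg Y=mq=m'p$, and the third gives $(a,b)=(p,q)$. Thus $Y=Z$, and the two
partitions are as stated.

The scheme $Z$ lies on a curve of degree $(m,0)$ and on one of degree $(0,m')$.
Comparing degrees, we see that each of them cuts out $Z$ on $G$. Hence
$\Ic_{Z/G}\cong\Oc_G(-m,0)\cong\Oc_G(0,-m')$, and $\Oc_G(m,-m')$ is trivial.
From
\[
0\to\Oc(i-p,j-q)\to\Ic_Z(i,j)\to\Oc_G(i-m,j)\to0
\]
we get $H^1(\Oc_G(i-m,j))\ne0$. The dualizing sheaf of $G$ is
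$\Oc_G(p-2,q-2)$, so $\Lc:=\Oc_G(m-U,-V)$ has a nonzero section.

\medskip\noindent{\it Claim.} $\Lc$ is trivial.

\noindent{\it Proof of the Claim.}
Write $G=G_1+\cdots+G_n$, with the $G_k$ integral but not necessarily distinct.
By proportionality, $\Lc$ has degree $0$ on each $G_k$. No $G_k$ is a row or a
column, so all the intersection numbers $G_k\cdot G_l$ are positive. The kernel
of $\Lc\to\Lc|_{G_1}$ is filtered by the bundles
$\Lc(-G_1-\cdots-G_{k-1})|_{G_k}$ for $k\ge2$, which have negative degree. So
our section is nonzero on $G_1$, and therefore vanishes nowhere on $G_1$. Any
component can be taken as $G_1$, so the section vanishes nowhere.
\hfill$\diamond$\medskip

It follows that $\Oc_G(g,-g')$ is trivial, and so it has a nonzero section.
Since $H^0(\Oc(g,-g'))=0$, this forces $H^1(\Oc(g-p,-g'-q))\ne0$. Hence
$g\ge p$.

$(ii)$ Write $(p,q)=c(p_0,q_0)$ and $(g,g')=c'(p_0,q_0)$ with $p_0,q_0$ coprime.
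By hypothesis $c\le c'$. Choose distinct $c'$-th roots of unity
$\zeta_1,\ldots,\zeta_c$, and let $G$ be the curve of degree $(p,q)$ defined by
$\prod_k(x^{p_0}-\zeta_ky^{q_0})$. This polynomial divides $x^g-y^{g'}$, so
$x^m=y^{m'}$ and $x^{m-U}=y^V$ on $G$.

Let $\X$ be the intersection of $G$ with $x^m=1$, or equivalently with
$y^{m'}=1$. It consists of $q$ distinct points on each of $m$ rows, and of $p$
distinct points on each of $m'$ columns. The curve $x^Uy^V=1$ misses
$(\infty,\infty)$, which is the only point of $G$ outside the affine chart, and
$x^Uy^V=x^m$ on $G$. So $\X$ is the intersection of curves of degrees $(p,q)$
and $(U,V)$, and Lemma \ref{koszul}$(i)$ completes the proof.
\end{proof}

\begin{example}
Let $\operatorname{char}\kk=0$, let $\alpha=\beta=(2,\ldots,2)$ have $s$ parts,
and let $3\le j\le s-3$. Theorems \ref{triangle} and \ref{critical} give
\[
\rho_j=s-j+1\ \text{ if }\gcd(j,s)>1,\qquad
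\rho_j\le s-j\ \text{ if }\gcd(j,s)=1 .
\]
So an exact version of Corollary \ref{index} must take the arithmetic of the
border into account. We do not know such a formula in general.
\end{example}

\end{document}
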